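\documentclass{amsart}
\usepackage{mathtools, amssymb, mathrsfs, hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\Gm{\mathbb{G}_{\mathrm m}}
\newcommand\cG{\mathscr{G}}
\newcommand\cU{\mathscr{U}}
\newcommand\bX{\mathbf{X}}
\newcommand\fA{\mathfrak{A}}
\newcommand\fS{\mathfrak{S}}
\newcommand\GL{\mathrm{GL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\AGL{\mathrm{AGL}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\gal{\operatorname{Gal}}
\newcommand\End{\operatorname{End}}
\newcommand\Fit{\operatorname{Fit}}
\newcommand\Sym{\operatorname{Sym}}

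\begin{document}

\title{The optimal bound for fields of definition in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~Bresciani proved that an algebraic structure on $\PP^{n}$ with finitely many automorphisms has a model over an extension of its field of moduli whose degree is bounded by a constant $C_{n}$. We determine the optimal constant for every $n$: it is $2^{n+1-s}(3/2)^{t}$, where $s$ is the number of ones in the binary expansion of $n+1$ and $t$ is the largest number of disjoint pairs of adjacent ones. In particular $C_{2}=3$, and $C_{n}\le 2^{n}$ with equality exactly when $n+1$ is a power of $2$. The bound holds for infinite automorphism groups too. We also obtain the optimal bound for lifting a rational point of a variety with quotient singularities to a resolution.
\end{abstract}

\maketitle

Throughout, $k$ is a field of characteristic $0$ and $K$ is an algebraic closure of $k$.

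Let $\xi$ be an algebraic structure on $\PP^{n}_{K}$ in the sense of \cite[\S 5]{BV}, for instance a cycle, a subscheme or an endomorphism. Its field of moduli $k_{\xi}$ is the fixed field of the automorphisms of $K/k$ which preserve its isomorphism class. In general one has to pass to a finite extension of $k_{\xi}$ in order to find a model of $\xi$, and the problem is to bound the degree of this extension.

For dynamical systems, R.~Hidalgo \cite{Hid} showed that degree $2$ suffices on $\PP^{1}$, and J.~Doyle and J.~Silverman \cite{DS} gave a bound on $\PP^{n}$ which depends on the degree of the map. Answering their question, G.~Bresciani \cite[Theorem 1]{Bre} found a bound which depends only on $n$ and applies to all structures with finite automorphism group. Let $C_{n}$ be the least such bound, over all fields $k$. The proof in \cite{Bre} rests on Jordan's theorem, and its estimate is more than squared each time $n$ increases by one. It is noted there that $C_{1}=2$ and that $C_{2}$ is $3$ or $4$. The more recent papers \cite{BVY, BY} study when no extension is needed.

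We compute $C_{n}$. For $N\ge1$, let $s(N)$ be the number of ones in the binary expansion of $N$, let $t(N)$ be the largest number of disjoint pairs of adjacent ones, and put
\[F(N)=2^{N-s(N)}\,(3/2)^{t(N)}.\]

\begin{theorem}\label{thm:main}
Let $\xi$ be an algebraic structure on $\PP^{n}_{K}$, whose automorphism group may be infinite. There are an extension $k'/k_{\xi}$ of degree at most $F(n+1)$ and a structure $\eta$ on $\PP^{n}_{k'}$ with $\eta_{K}\simeq\xi$.

For every $n$, there are a field $k$ and an effective $0$-cycle $\xi$ on $\PP^{n}_{K}$ with finite automorphism group such that $F(n+1)$ divides the degree of every finite extension $k'/k_{\xi}$ for which $\xi$ has a model on $\PP^{n}_{k'}$. Hence $C_{n}=F(n+1)$.
\end{theorem}

The first values are the following.
\[
\begin{array}{c|ccccccccccc}
n&1&2&3&4&5&6&7&8&9&10&11\\ \hline
C_{n}&2&3&8&8&24&24&128&128&256&384&1536
\end{array}
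\]
We also get the sharp form of \cite[Theorem 2]{Bre}.

\begin{theorem}\label{thm:sing}
A rational point of an $n$-dimensional $k$-variety with quotient singularities, $n\ge1$, lifts to any resolution over an extension of degree at most $F(n)$. No smaller bound holds for all $k$.
\end{theorem}

Both upper bounds come from the next result. It also shows that every homogeneous space of $\GL_{N}$ over $k$ has a closed point of degree at most $F(N)$.

\begin{theorem}\label{thm:gerbe}
An affine gerbe of finite type over $k$ with a faithful vector bundle of rank $N$ has a point over an extension of degree at most $F(N)$.
\end{theorem}

To prove this, we decompose the bundle into blocks which are permuted primitively, and argue by induction. Usually we can afford to trivialize the permutation group of the blocks. This is too expensive for alternating and symmetric groups and for a finite list of other groups, and most of the work consists in showing that a large subgroup of these can be kept. For this we use a variant of a criterion of Bresciani and Yang \cite[Theorem 1.3]{BY}. The list depends on the classification of finite simple groups.

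\section{Algebraic structures and semilinear groups}\label{sect:struct}

The twisted forms of a structure $\xi$ on $\PP^{n}_{K}$ are classified by its residual gerbe $\cG_{\xi}$ over $k_{\xi}$, and the universal family gives a faithful morphism $\cG_{\xi}\to B\PGL_{n+1}$ \cite[\S\S 3, 5]{BV}. This is all we use about structures.

By a theorem of Springer \cite[Theorem 3.4]{Spr}, every gerbe as in Theorem~\ref{thm:gerbe} receives a faithful morphism from a finite gerbe over $k$ with nilpotent automorphism groups. (For a finite gerbe, this is the Frattini argument.) So we may assume that the gerbe is of this kind. Its fundamental group is then an extension of $\gal(K/k)$ by a finite nilpotent group, and it acts semilinearly on a fiber of the bundle. The gerbe has a $k'$-point if and only if the extension splits over $\gal(K/k')$.

Accordingly, a \emph{semilinear group} on a finite-dimensional $K$-vector space $V\neq0$ is a profinite group $E$ acting faithfully, semilinearly and with open stabilizers, such that $E\to\gal(K/k)$ has open image and finite nilpotent kernel. The kernel is the \emph{linear part} of $E$. The \emph{cost} of passing from $E$ to an open subgroup is the index between their images in $\gal(K/k)$. Costs multiply, and the cost is at most the index. If $E$ acts continuously on a finite set, the cost of fixing a point is at most the number of orbits of the linear part.

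Let $\delta(E,V)$ be the least cost of an open subgroup with trivial linear part. Theorem~\ref{thm:gerbe} amounts to the inequality $\delta(E,V)\le F(\dim V)$.

An open subgroup $S$ of a semilinear group $R$ is \emph{admissible} if its linear part is normal in $R$. Put
\[c(R,V)=\sup\{\delta(S,V)\mid S\subset R\text{ admissible}\}.\]
When a group preserves a summand of $V$, we use the same notation for its image on the summand. Subnormal subgroups of semilinear groups are always taken to be open.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $R'\subset R$ is open, then $c(R,V)\le[R:R']\,c(R',V)$.
\item If $R$ preserves $V'$ and $V''$, then $c(R,V'\oplus V'')\le c(R,V')\,c(R,V'')$.
\item Suppose that $S$ permutes the summands of $V=\bigoplus V_{i}$, with stabilizers $S_{i}$, and that its linear part is a product of subgroups of the $\GL(V_{i})$. Then $\delta(S,V)\le\prod\delta(S_{i},V_{i})$.
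\end{enumerate}
\end{lemma}

\begin{proof}
For (1), intersect with $R'$. For (2), at cost $c(R,V')$ we reduce the linear part to its kernel on $V'$, which is normal in $R$ and faithful on $V''$.

For (3), take one $i$ in each orbit, and let $Y_{i}$ be the coset space of a subgroup realizing $\delta(S_{i},V_{i})$. We \emph{transport} $Y_{i}$ to the other indices $j$ of the orbit, by taking the fibers $Y_{j}$ of $S\times^{S_{i}}Y_{i}\to S/S_{i}$. Then $S$ acts on $\prod Y_{j}$, and its linear part acts freely with $\prod\delta(S_{j},V_{j})$ orbits.
\end{proof}

\section{Group theoretic bounds}

Put $L(N)=N-\log_{2}F(N)$. Let $\mu(N)=4$ if the odd part of $N$ is $1$ or $3$, and $\mu(N)=\max(16/3,2^{L(N)})$ otherwise. Finally, put
\[b(N)=2^{N}/\mu(N)\le F(N).\]
The functions $L$ and $\mu$ only depend on the odd part of $N$, and $\mu(N)\le N$ for $N\ge6$.

\begin{lemma}\label{lem:num}
We have $F(2m)=2^{m}F(m)$, $F(m)F(d)\le F(m+d)$ and $\mu(md)\le\mu(d)^{L(m)}$.
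\end{lemma}

\begin{proof}
The first equality is clear. Write $N$ as a sum of terms $2^{i}$, of weight $1$, and $3\cdot2^{i}$, of weight $\theta=\log_{2}(8/3)$. If two terms share a binary digit, one of the identities
\[1+1=2,\quad 1+3=4,\quad 2+3=1+4,\quad 3+3=6,\quad 3+6=1+8\]
lowers the total weight. Hence the least total weight is $s(N)-(2-\theta)t(N)=L(N)$. It follows that $L$ is subadditive and, since $L(9)=2<\theta^{2}$, that $L(md)\le L(m)L(d)$. It remains to observe that $\mu(d)^{L(m)}\ge4^{\theta}>16/3$ if $m$ is not a power of $2$.
\end{proof}

\begin{definition}
Let $W\subset\Sym(\Omega)$ be a finite permutation group. A $p$-subgroup $P$ is \emph{permutational} if every $\ZZ_{p}W$-lattice contained in a sum of copies of $\QQ_{p}^{\Omega}$ has a $P$-stable basis. A subgroup of $W$ is \emph{good} if its Sylow subgroups are permutational and it meets the Fitting subgroup $\Fit(W)$ trivially.
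\end{definition}

Subgroups and conjugates of good subgroups are good.

\begin{lemma}\label{lem:good}
A $p$-subgroup $P\subset W$ is permutational in each of the following cases.
\begin{enumerate}
\item[(a)] It normalizes an abelian subgroup $Q\subset W$ of order prime to $p$, and preserves each $Q$-orbit.
\item[(b)] It lies in a subgroup $W_{1}$ with only one non-trivial orbit $O$, where $p\nmid|O|$ and $W_{1}$ is irreducible on the vectors of $\FF_{p}^{O}$ with sum zero.
\item[(c)] $p=2$ and $W=\PSL_{3}(2)$ acts on the seven points of the Fano plane.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that direct summands of permutation $\ZZ_{p}P$-lattices are permutation lattices, by Krull--Schmidt, and that extensions of permutation lattices split. Let $M$ be a lattice as in the definition.

(a) After adjoining the $|Q|$-th roots of unity to $\ZZ_{p}$, we have an eigenspace decomposition $M=\bigoplus M_{\chi}$ under $Q$, which is permuted by $P$. The group $P$ fixes a point in each $Q$-orbit, and a $\chi$-eigenfunction on $\Omega$ is determined by its values at these points. So the stabilizer of $\chi$ in $P$ acts trivially on $M_{\chi}$, and we get a $P$-stable basis.

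(b) By filtering $M$, we reduce to a $W_{1}$-lattice which is irreducible over $\QQ_{p}$ and non-trivial. By Nakayama's lemma it is isomorphic to the lattice of vectors with sum zero, which is a summand of $\ZZ_{p}^{O}$.

(c) Again we reduce to a lattice in the irreducible representation of dimension $6$. Let $M_{1}$, $M_{2}$ be the lattices of functions with sum zero on points and on lines; they are summands of permutation lattices. The only proper non-zero submodule of $M_{1}/2$ is spanned by the complements of lines. So $M_{1}$ has a unique maximal submodule, of index $8$. This is the image of the incidence map $\iota:M_{2}\to M_{1}$, because $\iota\iota^{t}=2$. The same holds with $M_{1}$, $M_{2}$ exchanged, hence every lattice is isomorphic to one of the two.
\end{proof}

We write $\fA_{m}$, $\fS_{m}$ for alternating and symmetric groups. An integer stands for a cyclic group, and a colon for a semidirect product.

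\begin{proposition}\label{prop:table}
Let $H$ be a subnormal subgroup of a primitive group of degree $m\ge3$, with $|H|>\max(3,b(m))$. Then either $m\ge8$ and $H\supset\fA_{m}$, or $H$ is one of the primitive groups in the table below. The subgroup $H'$ shown there is good and fixes a point.
\end{proposition}

\begin{center}\small
\begin{tabular}{r|r|l|l|r}
$m$&$b(m)$&$H$&$H'$&$[H:H']\le$\\ \hline
3&2&$\fS_{3}$&stabilizer&3\\
4&4&$\fA_{4}$, $\fS_{4}$&stabilizer&4\\
5&6&$5{:}2$, $5{:}4$, $\fA_{5}$, $\fS_{5}$&stabilizer&5\\
6&16&$\PSL_{2}(5)$, $\PGL_{2}(5)$, $\fA_{6}$, $\fS_{6}$&stabilizer&6\\
7&24&$7{:}6$&$3$&14\\
&&$\PSL_{3}(2)$&order $8$&21\\
&&$\fA_{7}$, $\fS_{7}$&stabilizer&7\\
8&64&$\mathrm{A\Gamma L}_{1}(8)$, $\PSL_{2}(7)$, $\PGL_{2}(7)$&$7$&48\\
&&$\AGL_{3}(2)$&$7{:}3$&64\\
9&96&$\mathrm{A\Gamma L}_{1}(9)$, $\mathrm{ASL}_{2}(3)$, $\AGL_{2}(3)$&order $8$&54\\
&&$\PSL_{2}(8)$, $\mathrm{P\Gamma L}_{2}(8)$&$7$, resp.\ $7{:}3$&72\\
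10&192&socle $\PSL_{2}(9)$&order $9$&160\\
11&384&$\PSL_{2}(11)$&$5$&132\\
&&$M_{11}$&stabilizer&11\\
12&1024&$\PGL_{2}(11)$, $M_{11}$&$11$&720\\
&&$M_{12}$&stabilizer&12\\
13&1536&$\PSL_{3}(3)$&order $4$&1404\\
15&4608&$\PSL_{4}(2)$&$7$&2880\\
16&16384&$2^{4}{:}\fA_{7}$, $\AGL_{4}(2)$&$7{:}3$&15360\\
22&786432&$M_{22}{:}2$&$7$&126720\\
23&786432&$M_{23}$&$11{:}5$&185472\\
24&4194304&$M_{24}$&$23{:}11$&967680
\end{tabular}
\end{center}

\begin{proof}
By Mar\'oti's theorem \cite[Corollary 1.1]{Mar}, a primitive group not containing $\fA_{m}$ has order less than $50m^{\sqrt m}$. For $m\ge55$ this is at most $2^{m}/m\le b(m)$. For $m<55$, we read the primitive groups of order greater than $\max(3,b(m))$ from the known lists \cite{Sims, RD}. Their subnormal subgroups of such order are again among them.

We check goodness with Lemma~\ref{lem:good}. The condition on $\Fit(H)$ holds because $\Fit(H)$ is trivial or regular. For $\fA_{m}$, $\fS_{m}$ and the natural actions of $M_{11}$, $M_{12}$, use (b), with $W_{1}=H$ if $p\nmid m$ and $W_{1}=H'$ otherwise; see \cite{Mor, JLPW} for the irreducibility. For the other affine groups, use (a) with the translations. For $\PSL_{3}(2)$ use (c). For $\PSL_{3}(3)$ use (b), since $2$ is a primitive root modulo $13$. For $\PSL_{2}(8)$ and $\mathrm{P\Gamma L}_{2}(8)$, use (a) with a Sylow $2$-subgroup.

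In the remaining cases $H$ is $2$-transitive, and $H'$ has a normal abelian subgroup $Q$ which is a Sylow subgroup of $H$ of order dividing $m-1$. The character of degree $m-1$ has defect zero at the corresponding prime, so (b) applies to $Q$. If $H'\neq Q$, which happens for $m=6,23,24$, then (a) applies to a complement.
\end{proof}

In particular, a primitive group not containing $\fA_{m}$ has order at most $24\cdot2^{m}$. Say that $H\subset\fS_{m}$ is \emph{large} if $m\ge7$ and $H\supset\fA_{m}$. If $H$ is subnormal in a primitive group of degree $m\ge2$ and is not large, the table gives
\begin{equation}\label{eq:orders}
|H|\le F(m)^{2}\ \text{ unless }H=\fS_{5},\fS_{6};\qquad |H|\le4^{m-1}/2\ \text{ unless }H=\fS_{6},
\end{equation}
where the exceptions are the natural actions.

\section{Frames}

Let $E$ be a semilinear group on $V$. We call $V$ \emph{primitive} if it is not a direct sum of two or more non-zero subspaces permuted by $E$.

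\begin{definition}
A \emph{frame} consists of a decomposition of $V$ into non-zero \emph{pieces} permuted by $E$, and of an equivariant surjection from the set of pieces to an $E$-set $\Omega$, such that the stabilizer $E_{\omega}$ of a point fixes each piece over it. It must be of one of two types.
\begin{enumerate}
\item[(I)] All pieces are lines or planes. The \emph{size} of the frame is $N=|\Omega|$.
\item[(II)] There is one piece over each point, and all have the same dimension $q\ge3$. The size is $N=q|\Omega|$.
\end{enumerate}
The frame is \emph{reduced} if $E$ is transitive on $\Omega$, each piece is primitive for its stabilizer and, in type I, there is no invariant partition of $\Omega$ into pairs.
\end{definition}

We write $e$ for the number of planes, and $\gamma(R,V)=c(R,V)/2^{e}$ for $R\subset E$ open. An $E$-invariant partition of $\Omega$ decomposes $V$ into \emph{blocks} $V_{1},\dots,V_{m}$. Each block is a frame for its stabilizer $E_{i}$, reduced if $V$ is. Let $H$ be the image of $R$ in $\fS_{m}$, let $R_{0}$ be the kernel and $R_{i}=R\cap E_{i}$. If $R$ is subnormal in $E$, then $R_{0}$ and $R_{i}$ are subnormal in $E_{i}$. By Lemma~\ref{lem:basic},
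\begin{equation}\label{eq:blocks}
\gamma(R,V)\le|H|\prod_{i=1}^{m}\gamma(R_{0},V_{i}).
\end{equation}

The next lemma is our variant of \cite[Theorem 1.3]{BY}.

\begin{lemma}\label{lem:torus}
Given a frame, let $W$ be the image of $R$ in $\Sym(\Omega)$ and let $S\subset R$ be admissible. Suppose that the linear part $G$ of $S$ acts by scalars on each piece, that $S$ preserves a choice of a line in each piece, and that $S$ maps into a good subgroup $W'\subset W$. Then $\delta(S,V)=1$.
\end{lemma}

\begin{proof}
Let $\ell_{U}\subset U$ be the lines, and $M$ the lattice of relations among the characters of $G$ on the pieces. Since $G$ is normal in $R$, this is a $W$-lattice, and it embeds in a sum of copies of $\ZZ^{\Omega}$. The group $S/G=\gal(K/k')$ descends $\bigl(\prod(\ell_{U}\smallsetminus0)\bigr)/G$ to a torsor under a $k'$-torus with character lattice $M$.

Choose an exact sequence of $W'$-lattices $0\to M''\to M'\to M\to0$, where $M'$ is a permutation lattice and $M''$ has trivial $\mathrm H^{1}$ for all subgroups. As $W'$ is good, the sequence splits over $\ZZ_{p}$ on a Sylow $p$-subgroup, for every $p$. Hence it splits, and by Hilbert's Theorem 90 the torsor has a rational point. This is an $S$-stable free $G$-orbit, and fixing one of its points has cost $1$.
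\end{proof}

\begin{lemma}\label{lem:heis}
Let $U$ be primitive for $E$, of dimension $q$. The image $X_{U}\subset\PGL(U)$ of the linear part is abelian of order $q^{2}$, with non-degenerate commutator pairing. It is a semisimple module for every subnormal subgroup of $E$.
\end{lemma}

\begin{proof}
Let $G$ be the linear part. The algebra $\End_{G}(U)$ descends to a semisimple algebra over the fixed field of $E$. If its dimension were greater than $1$, it would contain a non-trivial \'etale subalgebra, whose idempotents over $K$ would contradict primitivity. So $G$ is irreducible.

An abelian subgroup of $G$ which is normal in $E$ is scalar, since $E$ permutes its eigenspaces. If $G$ had class $j\ge3$, the $(j-1)$-th term of its lower central series would be abelian and not central. So $X_{U}$ is the quotient of $G$ by its center, and it is abelian with non-degenerate pairing. Lifts of its elements form a basis of $\End(U)$. For an $E$-submodule $Y$, the inverse image of $Y\cap Y^{\perp}$ is abelian, hence $X_{U}=Y\oplus Y^{\perp}$. We conclude by Clifford's theorem.
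\end{proof}

For a plane, $X_{U}=\FF_{2}^{2}$, and a semisimple action is either trivial or irreducible. The latter means that its image has order divisible by $3$. Thus semisimplicity passes to subgroups of index prime to $3$.

Put $\tau(a)=1$ for $a\le3$, and $\tau(a)=(4^{a}-1)2^{a-1}\tau(a-1)$ for $a\ge4$. The next lemma concerns semilinear groups on projective spaces, for which linear parts and costs are defined as before.

\begin{lemma}\label{lem:theta}
Let $E$ be a semilinear group on $\PP^{2^{a}-1}_{K}$ whose linear part is $X\simeq\FF_{2}^{2a}$, with non-degenerate pairing. A subgroup of index at most $\tau(a)$ containing $X$ preserves a free $X$-orbit. If $a\ge4$ and $X$ is a decomposable $E$-module, the index can be taken at most $\tau(a)/2^{a}$.
\end{lemma}

\begin{proof}
It is enough to reach, at the stated cost, a subgroup with trivial linear part and a fixed point. Such a subgroup defines a split Brauer--Severi variety, so its fixed points are dense.

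Let $1\le a\le3$. The group $X$ is its own centralizer in $\PGL_{2^{a}}(K)$, and any isometry between two such groups is induced by a projectivity. So $E$ is determined up to conjugacy by $\rho:E/X=\gal(K/k')\to\Sp_{2a}(\FF_{2})$.

Now $\rho$ is the action on the $2$-torsion of the Jacobian $J$ of a curve of genus $a$ over $k'$. For $a=1,2$, use $\Sp_{2}(\FF_{2})=\fS_{3}$, $\Sp_{4}(\FF_{2})=\fS_{6}$ and a curve $y^{2}=f(x)$. For $a=3$, let $\mathfrak h$ be the reflection representation of $W=W(E_{7})=\{\pm1\}\times\Sp_{6}(\FF_{2})$. There is a family of smooth plane quartics over $\mathfrak h^{\mathrm{reg}}/W$, defined over $\QQ$, whose $2$-torsion is the symplectic local system associated with the $W$-torsor $\mathfrak h^{\mathrm{reg}}\to\mathfrak h^{\mathrm{reg}}/W$; see \cite{Shi} and \cite[\S 4]{Tho}. By Hilbert's Theorem 90, every $W$-torsor over $k'$ is a fiber of this one.

The group $J[2]$ acts on $|2\Theta|\simeq\PP^{2^{a}-1}_{k'}$, and its commutator pairing is the Weil pairing. Hence $E$ is conjugate to $J[2](K)\rtimes\gal(K/k')$, and the second factor is the required subgroup.

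Let $a\ge4$. At cost $4^{a}-1$ we fix a non-zero $v\in X$. If $X$ is decomposable, we take $v$ in the smaller summand and pay at most $2^{a}-1$. The two projective eigenspaces $P_{1}$, $P_{2}$ of $v$ are exchanged by $X$, so fixing them has cost $1$. The linear part is now $v^{\perp}$, and it acts on $P_{1}$ through $v^{\perp}/\langle v\rangle$. At cost $\tau(a-1)$, we reduce it to $\langle v\rangle$ and fix a point $x_{1}\in P_{1}$. Then $P_{2}$ descends to a Brauer--Severi variety, so at cost $2^{a-1}$ we fix a point $x_{2}\in P_{2}$. Remove $x_{1}$, $x_{2}$ from the line joining them and divide by $v$. The result descends to a $\Gm$-torsor, and a rational point of it removes $v$ at cost $1$.
\end{proof}

Consider a reduced frame, an open subgroup $S\subset E$, and an $S$-stable set $\cU$ of pieces of dimension $q$, each fixed by the linear part $G$ of $S$. To \emph{clear} $\cU$ is to pass to a subgroup which preserves a choice of a line in each $U\in\cU$, and whose linear part consists of all elements of $G$ which are scalar on each $U\in\cU$. Let $A$ be the image of $G$ in $\bX=\prod_{U\in\cU}X_{U}$.

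\begin{lemma}\label{lem:clear}
\begin{enumerate}
\item If $16\nmid q$ and $A$ is a direct summand of the $S$-module $\bX$, we can clear $\cU$ at cost $\le q^{|\cU|}$.
\item If $q=2$, we can clear $\cU$ at cost $\le|\bX|/|A|$.
\item We can clear a single $S$-stable plane $U$ at cost $\le2$. The cost is $1$ if $A=X_{U}$, and also if $A\neq0$ and $S$ lies in a subgroup of $E$ which preserves $U$ and $A$ and acts semisimply on $X_{U}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of $U$ in $E$ acts on a set $Y_{U}$ on which its linear part acts through a simply transitive action of $X_{U}$. Indeed, $\End(U)$ is the tensor product of the matrix algebras spanned by the $2$-part and the odd part of $X_{U}$. For the first factor take the free orbit of Lemma~\ref{lem:theta}. For the second, take the set of its automorphisms which act as $-1$ on the odd part, with the conjugation action. By transport, $S$ acts on $Y=\prod Y_{U}$.

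(1) If $A'$ is a complement of $A$, then $A$ is simply transitive on $Y/A'$. Fixing a point, we reduce to $A=0$ at cost $1$. Now $\PP(U)$ descends to a Brauer--Severi variety, so the stabilizer of $U$ has an orbit of at most $q$ lines. Transport these orbits, and fix a point of their product.

(2) Here $Y_{U}\subset\PP(U)$, and we fix a point of $Y$.

(3) By (1) and (2), we only have to find cost $1$ when $|A|=2$ and $S$ acts trivially on $X_{U}$. The two eigenlines of an element of $X_{U}\smallsetminus A$ form an $S$-stable free $A$-orbit.
\end{proof}

By Lemmas~\ref{lem:basic}, \ref{lem:torus} and \ref{lem:clear}(3), a reduced frame of size $1$ has $\gamma\le1$. Hence, for a reduced frame of type I,
\begin{equation}\label{eq:trivial}
\gamma(R,V)\le|W|,\qquad W=\operatorname{im}(R\to\Sym(\Omega)).
\end{equation}

\begin{lemma}\label{lem:piece}
Let $U$ be primitive for $E$, of dimension $q\ge3$, and let $R\subset E$ be subnormal. Then $c(R,U)\le q$ if $16\nmid q$, and $c(R,U)\le2^{q}/(2q)$ if $q\ge8$.
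\end{lemma}

\begin{proof}
Let $S\subset R$ be admissible. By Lemma~\ref{lem:heis}, $A$ is a summand of $X_{U}$. If $16\nmid q$, apply Lemmas~\ref{lem:clear}(1) and \ref{lem:torus}. Let $q=2^{a}u$ with $a\ge4$ and $u$ odd. By induction, $\tau(a)\le2^{2^{a}-a-1}$. Apply Lemma~\ref{lem:theta} to the group generated by $R$ and the linear part of $E$, acting on the first tensor factor. After paying $\tau(a)$, the proof of Lemma~\ref{lem:clear}(1) applies, and $\delta(S,U)\le q\tau(a)$. This is enough if $u\ge3$. If $u=1$, we have $\delta(S,U)\le\tau(a)$: this is clear for $A=0$, it follows from the free orbit for $A=X_{U}$, and otherwise $X_{U}$ is decomposable and we save a factor $2^{a}=q$.
\end{proof}

\section{Improving the bound for blocks}

In this section the frame is reduced, $R\subset E$ is subnormal, and $S\subset R$ is admissible with linear part $G$. We improve \eqref{eq:blocks} for blocks of size $1$, $3$ and $6$, and for large groups.

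\begin{proposition}\label{prop:one}
Suppose that the frame is of type I and that $E$ is primitive on $\Omega$, of cardinality $m\ge3$. If $m\ge8$, suppose that the image $H$ of $R$ is not large. Then $\gamma(R,V)\le\max(3,b(m))$.
\end{proposition}

\begin{proof}
By \eqref{eq:trivial}, we may assume that $H$ is in the table. At cost $[H:H']$ we arrange that $S$ maps into $H'$. Since $G$ maps into $\Fit(H)$, this replaces $G$ with its kernel on $\Omega$, which is normal in $R$. Clearing an $R$-orbit of planes also leaves the linear part normal in $R$. By Lemma~\ref{lem:torus}, it is enough to clear each such orbit $\{U_{\omega}\}_{\omega\in\Omega}$ at cost $\le2^{m}$. Let $A\subset\bX=\prod X_{\omega}$ be the image of the current linear part; it is an $R$-submodule.

If $A=0$, use Lemma~\ref{lem:clear}(1). If $R_{\omega}$ acts trivially on $X_{\omega}$, the lines spanned by the elements of the $X_{\omega}$ form a frame over $\Omega$ for the action of $R$ on $\bigoplus\End(U_{\omega})$, and Lemma~\ref{lem:torus} reduces us to $A=0$ at cost $1$. So we assume that $R_{\omega}$ is irreducible on $X_{\omega}$, and that $A\to X_{\omega}$ is surjective, with kernel $A^{\omega}$.

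If $|A|\ge2^{m}$, use Lemma~\ref{lem:clear}(2). If $|A|=4$, clear first the plane over a fixed point of $H'$, which makes $A$ trivial. If $|H'|$ is odd, then $\bX$ is semisimple for the inverse image of $H'$, because it is so for $R_{0}$, and Lemma~\ref{lem:clear}(1) applies. We are left with $|H'|$ even and $4<|A|<2^{m}$. By primitivity the $A^{\omega}$ are distinct. Recall that after passing to $S\cap R_{0}$, a plane costs $1$ instead of $2$ whenever the current linear part is not scalar on it.

{\bf Case 1: $|H'|\le4$.} Pass to $S\cap R_{0}$. The first two planes have cost $1$.

{\bf Case 2: $H=\fS_{4}$.} Pay $2$ to make the image of $S$ of odd order. The fixed plane has cost $1$, and the other three cost at most $8$ by semisimplicity, as above.

{\bf Case 3: $|H'|=8$, so that $m=7$ or $9$.} If two of the $A^{\omega}$ meet non-trivially, pass to $S\cap R_{0}$. The two corresponding planes and a suitable third one have cost $1$. Otherwise $|A|\le16$ and $m(|A|/4-1)\le|A|-1$, so $|A|=8$ and $m=7$. The orbits of $H'$ have lengths $1,2,4$. Pay $2$ to fix a second point. The two fixed planes cost at most $1\cdot2$, and clearing them makes $A$ trivial.

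{\bf Case 4: $m=5$ and $H\supset\fA_{5}$.} The image of $R$ in $\GL(A)$ has order divisible by $5$, so $A$ has order $16$ and is irreducible. If two of the $A^{\omega}$ met non-trivially, then all pairs would. The $A^{\omega}$ would then share a line or span a space of dimension $3$, contradicting irreducibility. So $A$ is isomorphic to the product of any two $X_{\omega}$. Pay $4$ to fix a second point. Both fixed planes have cost $1$, and then $A$ is trivial.

{\bf Case 5: $m=6$, or $H$ is $\fA_{7}$, $\fS_{7}$, $M_{11}$, $M_{12}$ in the natural action.} We show that this does not occur. The stabilizer $H_{\omega}$ has no quotient $\fA_{3}$ or $\fS_{3}$, so the $X_{\omega}$ are simple $R_{0}$-modules. They are not pairwise non-isomorphic, since $A\neq\bX$; by primitivity they are all isomorphic. Thus $A\simeq X_{\omega}^{j}$ with $2j<m$. The maximal $R_{0}$-submodules of $A$ form a projective space of dimension $j-1$ over $\End_{R_{0}}(X_{\omega})\subset\FF_{4}$. It contains the $m$ points $A^{\omega}$, so $H$ embeds in $\mathrm{P\Gamma L}_{j}(4)$. For $m=6$ the space has at most five points. In the other cases we contradict the fact that non-trivial projective representations of $\fA_{7}$ and $M_{11}$ in characteristic $2$ have degree at least $4$ and $10$ respectively \cite{JLPW}.
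\end{proof}

Together with Lemma~\ref{lem:piece}, this shows that $\gamma\le3$ for every reduced frame of size $3$.

\begin{lemma}\label{lem:triples}
Suppose that $V$ is divided into $r\ge2$ blocks of size $3$, on which $R$ induces a transitive group $J$. Let $G_{0}\subset G$ be the kernel on $\Omega$. Let $I$ be a minimal set of blocks such that an element of $G_{0}$ which is scalar on each plane in these blocks is scalar on each plane of the frame, and let $J_{(I)}$ be its pointwise stabilizer. One of the following holds.
\begin{enumerate}
\item $J$ preserves a partition into sets of cardinality $h\ge2$, possibly $h=r$, and $\gamma(R,V)\le6^{r/h}|J|$.
\item We have $\delta(S,V)\le2^{e-|I|}\,3^{r}\,[J:J']$ for $J'=1$. If $3\nmid[J_{i}:J_{(I)}]$ for all $i\in I$, the same holds for every good subgroup $J'$ of $J$ of order prime to $3$ contained in $J_{(I)}$.
\end{enumerate}
\end{lemma}

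\begin{proof}
In type II, $I$ is empty. Intersect $S$ with the inverse image $R'$ of $J'$; the linear part becomes $G_{0}$. The $\FF_{3}$-module $\bX$ is semisimple for $R_{0}$, hence for $R'$, and (2) follows from Lemmas~\ref{lem:clear}(1) and \ref{lem:torus}.

In type I, let $W$ be the image of $R$ on $\Omega$, let $B\subset\fS_{3}^{r}$ be the kernel of $W\to J$, and put $Q=B\cap\fA_{3}^{r}$. By subnormality, the projections of $B$ are all $1$, all $\fA_{3}$ or all $\fS_{3}$. Call two blocks equivalent if $Q$ has the same kernel on both. The group $B$ acts on the union of a class through a group of order at most $6$. If the classes are not singletons, (1) follows from \eqref{eq:trivial}. So assume that they are; then $Q$ is transitive on each triple.

Mark a point in each triple, and let $W'$ be the stabilizer of the set of marked points in the inverse image of $J'$. Its index in $W$ is at most $3^{r}[J:J']$, and its order is prime to $3$. We claim that it is good. The group $W'\cap\Fit(W)$ lies in $\Fit(B)=Q$, so it is trivial. For $p\neq3$, decompose a lattice under $Q$ as in Lemma~\ref{lem:good}(a). The invariant part is a lattice of functions on the blocks, to which the goodness of $J'$ applies. A non-trivial character of $Q$ occurs in at most one triple, and its stabilizer in $W'$ fixes this triple pointwise. This proves the claim.

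Intersect $S$ with the inverse image of $W'$; the linear part becomes $G_{0}$. By Lemma~\ref{lem:torus}, it remains to clear all planes at cost $2^{e-|I|}$. Let $R^{*}=R_{0}$ if $J'=1$, and let $R^{*}$ be the inverse image of $J_{(I)}$ otherwise. For $\omega$ in a block of $I$, the group $R^{*}_{\omega}$ is normal or of index prime to $3$ in $R_{\omega}$. So it is semisimple on the $X_{U}$ over $\omega$, and so is its subgroup fixing the triple of $\omega$ pointwise.

Treat the blocks of $I$ in turn. When we reach one, the linear part is normal in $R^{*}$, and by minimality of $I$ it is not scalar on some plane of the block. As $R^{*}$ is transitive on the triple, we may take this plane over the marked point. Clear it at cost $1$ by Lemma~\ref{lem:clear}(3), and clear the other planes over the marked point at cost $2$ each. If the linear part is still not scalar on some plane of the block, pay $2$ to fix the triple pointwise, clear that plane at cost $1$, and clear the rest of the block at cost $2$ each. In either case we have saved a factor $2$. At the end the linear part is scalar on all planes, and Lemma~\ref{lem:clear}(1) clears the remaining ones.
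\end{proof}

\begin{proposition}\label{prop:three}
Suppose that $E$ permutes $m$ blocks primitively, and that the image $H$ of $R$ is not large. Suppose either that $m\ge3$ and the blocks have size $3$, or that $m\ge2$ and each block is divided into two blocks of size $3$. Then $\gamma(R,V)\le b(N)$.
\end{proposition}

\begin{proof}
Put $\beta(m)=b(3m)/3^{m}$. With $\theta=\log_{2}(8/3)$, Lemma~\ref{lem:num} gives $\mu(3m)/\mu(m)\le\mu(m)^{\theta-1}\le(4/3)^{m}$. So $\beta(m)\ge b(m)$.

{\bf Case 1: the blocks have size $3$.} By \eqref{eq:blocks} we may assume $|H|>\beta(m)$. Proposition~\ref{prop:table} leaves the groups below. For each we give a subgroup $H''\subset H'$ of order prime to $3$.
\begin{center}\small
\begin{tabular}{r|r|l|l|r}
$m$&$\lfloor\beta(m)\rfloor$&$H$&$H''$&$[H:H'']\le$\\ \hline
3&3&$\fS_{3}$&$2$&3\\
4&12&$\fS_{4}$&$2$&12\\
5&18&$5{:}4$, $\fA_{5}$, $\fS_{5}$&Sylow $2$-subgroup&15\\
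6&67&$\PGL_{2}(5)$, $\fA_{6}$, $\fS_{6}$&Sylow $5$-normalizer&36\\
7&119&$\PSL_{3}(2)$&order $8$&21\\
8&639&$\AGL_{3}(2)$&$7$&192\\
9&958&$\mathrm{P\Gamma L}_{2}(8)$&$7$&216\\
12&24245&$M_{12}$&$11$&8640
\end{tabular}
\end{center}
Apply Lemma~\ref{lem:triples} with $J=H$. In alternative (1) we have $h=m$, and $6|H|\le b(3m)$. In alternative (2) we need $[H:J']/2^{|I|}\le\beta(m)$. If $|I|\le1$, take for $J'$ a conjugate of $H''$. If $|I|\ge2$, then $J'=1$ works unless $(H,|I|)$ is
\[(\fS_{5},2),\quad(\fA_{6},2),\quad(\fS_{6},2)\quad\text{or}\quad(\fS_{6},3),\]
with the natural actions. In these cases $[H_{i}:H_{(I)}]$ is $4,5,5,20$ respectively. A Sylow $2$-subgroup $J'$ of $H_{(I)}$ is good, and gives $[H:J']/2^{|I|}=15,\ 45/2,\ 45/2,\ 45$.

{\bf Case 2: the blocks have size $6$.} Let $J\subset\fS_{2}\wr H$ be the image of $R$ on the $2m$ blocks of size $3$. Then $\gamma(R,V)\le9^{m}|J|\le18^{m}|H|$, while $b(6m)/18^{m}=(4/3)^{m}\beta(m)$. The last number is at least $|H|$ except for $\fS_{5}$ and $\fS_{6}$, where it exceeds $79$ and $378$. For these it is enough to save a factor $2$, so we may assume $J=\fS_{2}\wr\fS_{m}$. Alternative (1) of Lemma~\ref{lem:triples} saves this factor, and so does alternative (2) with $J'=1$ if $I\neq\emptyset$. If $I=\emptyset$, let $J'$ be generated by a transposition of the standard subgroup $\fS_{m}\subset J$. It is good by Lemma~\ref{lem:good}(a), with $Q$ generated by a $3$-cycle.
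\end{proof}

The \emph{structure group} $\bar E$ of a reduced frame is the finite quotient through which $E$ acts on the disjoint union of the $X_{U}$, where $X_{U}=0$ for a line. We denote images in it by a bar.

\begin{lemma}\label{lem:large}
Suppose that $R$ induces a large group on the blocks $V_{1},\dots,V_{m}$. In the structure group of $V_{1}$, one of the following holds.
\begin{enumerate}
\item $[\bar R_{1}:\bar R_{0}]\le2$, and $\gamma(R,V)\le m(m-1)\,\gamma(R_{1},V_{1})^{m}$.
\item $\bar R_{1}/\bar R_{0}$ is isomorphic to $\fA_{m-1}$ or $\fS_{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_{i}^{\circ}$ be the kernel of the map from $R_{i}$ to the structure group of $V_{i}$. If $R_{1}^{\circ}\subset R_{0}$, we have (2). Otherwise the image of each $R_{i}^{\circ}$ in $\fS_{m}$ contains $\fA_{m-1}$, and the index in (1) is at most $2$.

The group $G$ fixes every block, since it is normal and nilpotent. Let $G_{i}$ be its image in $\GL(V_{i})$. Filter $G_{i}$ by the subgroups of elements which fix all pieces, and which are scalar on all pieces. Then $R_{i}^{\circ}$ acts trivially on the two upper quotients, and through the cyclotomic character on the last term. So it acts on $G_{i}$ through a solvable group. Therefore the image in $\fS_{m}$ of the centralizer $Z_{i}\triangleleft R_{i}$ of $G_{i}$ contains $\fA_{m-1}$.

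Let $T$ be a set of indices with $1\le|T|\le m-4$. The intersections of the $Z_{i}$, $i\in T$, with $\bigcap_{j\in T}R_{j}$ are normal in this group, and each induces at least the alternating group on the complement of $T$. Their iterated commutator shows that $Z_{T}=\bigcap_{i\in T}Z_{i}$ is transitive on the complement.

Let $g=(g_{j})\in G$ with $g_{1}=1$, and let $1<i<m$. Choose a set $T$ of four indices containing $1$ and $i$ but not $m$. Take $x\in Z_{T^{c}}$ sending $1$ to $i$. Then $g'=g\,(xgx^{-1})^{-1}$ is supported on $T$, and $g'_{i}=g_{i}$. Next take $y\in Z_{T\smallsetminus\{i\}}$ sending $i$ to $m$; here we use $m\ge7$. Then $g'\,(yg'y^{-1})^{-1}\in G$ is supported on $\{i,m\}$, and its $i$-th component is $g_{i}$.

Hence the kernel of $G$ on $V_{1}$ acts on $V_{2}\oplus\dots\oplus V_{m-1}$ as the product of its projections. Conjugating by $Z_{i}$, we see that its $i$-th projection does not change if $V_{1}$ is replaced by any other block different from $V_{i}$. So this projection is normalized by $R_{i}$.

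Now pay $m(m-1)$ to fix the indices $1$ and $m$. Reduce the linear part to its kernel on $V_{1}$, then to its kernel on $V_{2}\oplus\dots\oplus V_{m-1}$ by Lemma~\ref{lem:basic}(3), and finally treat $V_{m}$. Each block contributes at most $c(R_{1},V_{1})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gerbe}}

For a reduced frame of size $N$ and $R\subset E$ subnormal, put $\lambda(R,V)=2^{N}/\gamma(R,V)$. Note that $N\neq2$. Call the frame \emph{small} if it has size $1$ or $3$, or is divided into two blocks of size $3$. For small frames we have $\gamma\le1,3,18$ respectively. Thus $\gamma\le F(N)$ and $\lambda\ge2$; moreover, the structure group is solvable.

We prove two statements by a simultaneous induction. The second one deals with alternative (2) of Lemma~\ref{lem:large}.

\begin{proposition}\label{prop:ind}
Consider a reduced frame which is not small, and a subnormal subgroup $R\subset E$.
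\begin{enumerate}
\item[(i)] We have $\lambda(R,V)\ge\mu(N)$. In particular $\gamma(R,V)\le F(N)$.
\item[(ii)] Suppose that $R\triangleleft R^{+}$, with $R^{+}$ subnormal and $\bar R^{+}/\bar R\simeq\fA_{\ell}$, $\ell\ge6$. Then $\lambda(R,V)\ge\ell+1$, with two possible exceptions for $\ell=6$: either $V$ is a single piece of dimension $4$, or $N=24$ and $\lambda(R,V)\ge5$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $N$, and write $\lambda=\lambda(R,V)$. If $|\Omega|=1$, then $V$ is a piece of dimension $q\ge4$, and (i) follows from Lemma~\ref{lem:piece}. For (ii), note that $\bar E\subset\operatorname{Aut}(X_{V})$. If $q=4$, then $\bar E\subset\Sp_{4}(\FF_{2})=\fS_{6}$ and $\ell=6$. If $q=5,6,7$, the order of $\bar E$ is not divisible by $360$. If $q\ge8$, then $|\bar E|\le q^{4\log_{2}q}<(2q)!/2$, so $\ell+1\le2q\le\lambda$.

Otherwise, choose $m\ge2$ blocks, of size $d=N/m$, which $E$ permutes primitively. Let $H$ be the image of $R$. We first prove (i).

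{\bf Case 1: the blocks are small.} If $H$ is not large, or $(m,d)=(7,1)$, use Propositions~\ref{prop:one} and \ref{prop:three}. Otherwise Lemma~\ref{lem:large}(1) holds, by solvability. This is enough, because $m(m-1)\le b(m)\le\beta(m)$ for $m\ge8$, and $42\le\beta(7)$.

{\bf Case 2: the blocks are not small, and $H$ is not large or Lemma~\ref{lem:large}(1) holds.} By induction $\lambda\ge\mu(d)^{m}/\kappa$, where $\kappa=|H|$ or $\kappa=m(m-1)$ respectively. By Lemma~\ref{lem:num}, we are done if
\[\kappa\le\mu(d)^{m-L(m)}=F(m)^{\log_{2}\mu(d)}.\]
Since $\mu(d)\ge4$, by \eqref{eq:orders} this can only fail for $\fS_{5}$ and $\fS_{6}$. It holds for these too if $\mu(d)\ge16/3$. In the remaining case the odd part of $d$ is $1$ or $3$, and
\[4^{5}/120>64/9\ge\mu(5d),\qquad4^{6}/720>16/3\ge\mu(6d).\]

{\bf Case 3: Lemma~\ref{lem:large}(2) holds.} Then (ii) applies to $R_{0}$ on $V_{1}$, with $\ell=m-1$. Put $\lambda_{0}=\lambda(R_{0},V_{1})\ge\mu(d)$. By \eqref{eq:blocks}, $\lambda\ge\lambda_{0}^{m}/m!$.

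For $m\ge7$ we have $m!\le m^{m-L(m)}$. This is checked directly for $m<16$, and for $m\ge16$ we have $m^{L(m)}\le m^{\log_{2}m}\le2^{m}\le m^{m}/m!$. So, if $\lambda_{0}\ge m$, then $\lambda\ge\lambda_{0}^{L(m)}\ge\mu(N)$, and also $\lambda\ge2\lambda_{0}$.

Otherwise $m=7$ and $V_{1}$ is one of the exceptions. If $d=24$ and $\lambda_{0}\ge5$, then $\lambda\ge3\lambda_{0}>8=\mu(168)$. If $V_{1}$ is a piece of dimension $4$, then $\bar R_{1}\supset\fA_{6}$ is irreducible on $X_{V_{1}}$. The linear part of an admissible $S$ is therefore scalar on all pieces, or maps onto $X_{V_{1}}$. In the first case $\delta(S,V)\le7\cdot4^{7}$ by Lemmas~\ref{lem:clear}(1) and \ref{lem:torus}, since a point stabilizer is good. In the second, the first block has cost $1$ by Lemmas~\ref{lem:theta} and \ref{lem:torus}, so $\delta(S,V)\le7!\cdot4^{6}$. Thus $\lambda>13>\mu(28)$.

This proves (i). For (ii), let $H^{+}$ be the image of $R^{+}$ in $\fS_{m}$. The quotient $H^{+}/H$ is $\fA_{\ell}$ or trivial. In the first case use $\lambda\ge2^{m}/|H|$. If $H=1$, this is at least $\ell+1$. If $H\neq1$, the primitive group induced by $E$ does not contain $\fA_{m}$, so $|H^{+}|\le24\cdot2^{m}$ and $\lambda\ge\ell!/48\ge\ell+1$.

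Suppose that $H^{+}=H$, so that $\bar R_{0}^{+}/\bar R_{0}\simeq\fA_{\ell}$ in $\bar E$. The same isomorphism holds in the structure group of some block $V_{i}$. Otherwise the kernels of $\bar R_{0}^{+}$ on the $m$ blocks would all surject onto the perfect group $\fA_{\ell}$, and so would their iterated commutator, which is trivial. In particular the blocks are not small. By induction, $\lambda(R_{0},V_{i})\ge\ell+1$ or we are in one of the exceptions. In all cases $2\lambda(R_{0},V_{i})\ge\ell+1$.

If $H$ is not large, then $\lambda\ge\lambda(R_{0},V_{i})\,4^{m-1}/|H|$, and \eqref{eq:orders} concludes unless $H=\fS_{6}$. Then the factor is $4^{5}/720>1.4$. This is enough unless $V_{i}$ is a piece of dimension $4$, in which case $N=24$ and $\lambda>5$.

In Case 3, we found $\lambda\ge2\lambda_{0}$, or $d=4$ and $\lambda>13$; either is enough. Finally, suppose that $H$ is large and Lemma~\ref{lem:large}(1) holds. We have $R_{i}^{+}=R_{0}^{+}R_{i}$ and $[\bar R_{i}:\bar R_{0}]\le2$, so $\bar R_{i}^{+}/\bar R_{i}\simeq\fA_{\ell}$ in the structure group of $V_{i}$. Then
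\[\lambda\ge\lambda(R_{i},V_{i})\frac{4^{m-1}}{m(m-1)}\ge2\lambda(R_{i},V_{i})\ge\ell+1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gerbe}]
We first show that $\gamma(E,V)\le F(N)$ for every frame of type I, by induction on $N+e$. We know this for reduced frames. If $E$ is not transitive on $\Omega$, use Lemmas~\ref{lem:basic}(2) and \ref{lem:num}. So let $E$ be transitive.

If some plane is not primitive, it is the sum of two lines permuted by its stabilizer. Transport them to the $N$ planes of its orbit. A subgroup of index at most $2^{N}$ preserves a choice of one of the two lines in each. It has a frame of size $N$ with $e-N$ planes, and we use Lemma~\ref{lem:basic}(1).

If $\Omega$ has an invariant partition into pairs, a subgroup of index at most $2^{N/2}$ preserves a choice of one point in each pair. For this subgroup, the same pieces form a frame over the set of pairs. Hence $\gamma(E,V)\le2^{N/2}F(N/2)=F(N)$.

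Now let $E$ be any semilinear group on $V$. Decompose $V$ into as many non-zero subspaces permuted by $E$ as possible; each is then primitive for its stabilizer. By Lemmas~\ref{lem:basic}(2) and \ref{lem:num}, we may assume that they form a single orbit, so that they give a frame. If they are not planes, its size is $\dim V$ and $c(E,V)\le F(\dim V)$. If they are $r$ planes, then $c(E,V)\le2^{r}F(r)=F(\dim V)$. As $\delta\le c$, the theorem follows.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:sing}}

The gerbe $\cG_{\xi}\times_{B\PGL_{n+1}}B\GL_{n+1}$ has a faithful bundle of rank $n+1$, and a $k'$-point of it gives a model of $\xi$ on $\PP^{n}_{k'}$. The fundamental gerbe of an $n$-dimensional quotient singularity has a faithful bundle of rank $n$, its normal bundle, and it has a $k'$-point exactly when the point lifts over $k'$ \cite[\S 6, Proposition 6.5]{BV}. So Theorem~\ref{thm:gerbe} gives both upper bounds.

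For the lower bounds we use a generic torsor under a torus and a toric compactification of it, in the spirit of \cite{MP}. Let $N\ge2$. Write $N=N_{1}+\dots+N_{h}$, where each $N_{j}$ is of the form $2^{a}$ or $3\cdot2^{a}$ and $F(N)=\prod F(N_{j})$. To a term $2^{a}$ attach a complete binary tree with $2^{a}$ leaves. To a term $3\cdot2^{a}$ attach three such trees joined to a new root. Order cyclically the $p_{v}$ children of each internal vertex $v$. The group $W$ of automorphisms of this forest which fix the roots and respect the cyclic orders has order $\prod p_{v}=F(N)$.

Let $k_{0}$ be a field of characteristic $0$ having a Galois extension with group $W$. The $W$-sets of leaves, of internal vertices and of non-root vertices define quasi-trivial $k_{0}$-tori $D$, $B$ and $P$. Multiplying the coordinates of the children of each vertex gives a homomorphism $P\to B$. Let $T$ be its kernel, let $k=k_{0}(B)$, and let $Z$ be the generic fiber, a $T$-torsor over $k$.

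Geometrically $T=\prod T_{v}$, and the ratios of consecutive coordinates identify $\Gm^{p_{v}}/\Gm$ with $T_{v}$, compatibly with $W$. Hence $Z$ has an equivariant compactification $Y$ with $Y_{K}\simeq\prod\PP^{p_{v}-1}$.

\begin{lemma}\label{lem:index}
The degree of every closed point of $Y$ is divisible by $F(N)$.
\end{lemma}

\begin{proof}
An orbit $O$ of $T_{K}$ on $Y_{K}$ is given by a non-empty set of children of each internal vertex. We regard $O$ as a variety over $k_{1}k$, where $k_{1}/k_{0}$ corresponds to its stabilizer in $W$. The group $W$ acts freely on the orbits of dimension $0$, so these give closed points of degree $F(N)$.

We claim that $\mathrm{CH}_{0}(O)=0$ if $\dim O>0$. If exactly two children of a root with three children are chosen, the stabilizer fixes both. Then $O$ has a direct factor $\Gm$, and the claim is clear. Otherwise, $O$ is the generic fiber of $P'\to B$ over $k_{1}$, where $P'$ is the quotient of $P$ by the $T_{v}$ for which a single child is chosen. The torus $P'$ is quasi-trivial, hence open in an affine space. Its Chow groups vanish in positive codimension, and they surject onto those of $O$.

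By induction on the dimension of the orbit, every closed point of $Y$ is rationally equivalent to a cycle supported on the orbits of dimension $0$.
\end{proof}

Rationally, the character lattice of $D$ is the sum of that of $T$ and of $h$ trivial representations. So there is an isogeny from $\bar D=D/\Gm$ to $T\times\Gm^{h-1}$. Through it, $\bar D$ acts transitively on $Z'=Z\times\Gm^{h-1}$, with a finite geometric stabilizer $G$. Regard $\bar D$ as a maximal torus of $\PGL_{N}$, and as an open subset of $\PP^{N-1}$. Fix $z\in Z'(K)$, and let $E$ be its stabilizer in $\bar D(K)\rtimes\gal(K/k)$. This is an extension of $\gal(K/k)$ by $G$, and it has finite orbits on $\PP^{N-1}(K)$.

We realize $E$ as the stabilizer of a $0$-cycle; compare \cite[Theorem 2]{Bre23}. Let $g\in\PGL_{N}(K)\smallsetminus G$, and let $l/k$ be a finite Galois extension over which $g$ and $z$ are defined. For $(u,\sigma)\in E$, the condition $gx=u\,\sigma(x)$ on $x\in\PP^{N-1}(l)$ defines a proper closed subset of $(\mathrm R_{l/k}\PP^{N-1})_{K}$. This is clear if $\sigma|_{l}\neq\mathrm{id}$, and otherwise $u\in G$ and $u\neq g$. There are finitely many such conditions, so some $E$-orbit is not $g$-stable.

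By noetherianity, there are finitely many $E$-orbits whose common stabilizer in $\PGL_{N}(K)$ is $G$. Let $\xi$ be their sum, with distinct positive multiplicities. Its automorphism group is $G$, its field of moduli is $k$, and its stabilizer in $\PGL_{N}(K)\rtimes\gal(K/k)$ is $E$.

A model of $\xi$ on $\PP^{N-1}_{k'}$ gives a section of $E$ over $\gal(K/k')$ whose fixed points in $\PP^{N-1}(K)$ are dense. If $x\in\bar D(K)$ is one of them, then $x^{-1}z$ is a $k'$-point of $Z'$. By Lemma~\ref{lem:index}, $F(N)$ divides $[k':k]$. With $N=n+1$ this proves Theorem~\ref{thm:main}, the case $n=0$ being trivial.

For Theorem~\ref{thm:sing} take $N=n\ge2$, and let $D$ act on $Z''=Z\times\Gm^{h}$ through an isogeny $D\to T\times\Gm^{h}$. The variety $(Z''\times\mathbb A^{N})/D$ is a twisted form of a quotient of $\mathbb A^{N}$ by a finite group, and the origin gives a rational point on it. It contains $Z''$ as an open subset, so it maps rationally to $Y$. If a resolution has a $k'$-point, then $Y(k')\neq\emptyset$ by the Lang--Nishimura theorem, and $F(n)$ divides $[k':k]$.\qed

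\begin{remark}
The extremal structures have diagonalizable automorphism groups. This agrees with the expectation in \cite{Bre} that complicated automorphism groups make descent easier. The optimality in Theorem~\ref{thm:main} refers to all base fields and all structures. We do not claim that $F(n+1)$ is optimal over number fields, or for a particular class of structures such as endomorphisms.
\end{remark}

\end{document}
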